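\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue,
            urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\restr}[2]{\left.{#1}\right|_{#2}}
\newcommand{\branch}{\operatorname{Branch}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{PCF all the way down, by derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupuy, Levy, Tucker and Wang proved that, in characteristic zero, the
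return map of a post-critically finite morphism to a periodic prime
divisor is post-critically finite. We give a short proof of their theorem
in its full generality. Purity of the branch locus and Abhyankar's lemma
are replaced by one computation with a derivation in a discrete valuation
ring. The argument also covers periodic subvarieties of any codimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%% -------------------------------------------------------
\section{Introduction}
\label{sec:intro}
%% -------------------------------------------------------

A finite surjective self-map $f$ of a variety $X$ is \emph{post-critically
finite} (PCF) if the divisors over which it ramifies have finite forward
orbits. Ramification is measured on the normalization
(Definition~\ref{def:branch}), and $X$ need not be normal or projective.

Each periodic prime divisor of $X$ carries a return map. Whether that map
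must be PCF was asked at an AIM workshop in 2014, and was settled in
characteristic zero by Dupuy, Levy, Tucker and Wang
\cite[Theorem~1.1]{DLTW26}. This note gives a simpler proof of their
theorem.

\begin{theorem}[Dupuy--Levy--Tucker--Wang]
\label{thm:A}
Let $f$ be a finite surjective PCF self-map of a variety $X$ over a field
of characteristic zero. If a prime divisor $A$ of $X$ satisfies
$f^{r+s}(A) = f^{r}(A)$, where $r \geq 0$ and $s \geq 1$, then the
self-map of $f^{r}(A)$ induced by $f^{s}$ is PCF.
\end{theorem}

It follows at once that PCF maps are \emph{PCF all the way down}
(Corollary~\ref{cor:pcfawd}).

We first study a finite cover of affine space branched only over a
hyperplane $z = 0$ and a hypersurface $a = 0$
(Theorem~\ref{thm:bounding}). The vector fields
$a\,\partial/\partial x_{i}$ are tangent to both, so they lift to the
normalized cover and restrict to each divisor above the hyperplane. Where
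$a \neq 0$ they span the tangent space of the hyperplane. A vector field
transverse to a branch divisor cannot lift, so the restricted cover is
unbranched there. Both statements about lifting come from the same
computation, Lemma~\ref{lem:derivation}. To deduce Theorem~\ref{thm:A} we
compose the iterates of $f$ with one fixed Noether normalization. This
makes them covers of affine space for which a single polynomial $a$ works.
The singularities of $X$ and of the divisor never have to be considered.

The hypothesis on the characteristic enters through the separability of
field extensions and the invertibility of the exponents produced by
differentiation.

\subsection{Relation to the literature}

Critically finite maps of $\PP^{2}(\mathbb{C})$ and their invariant curves
were studied by Forn\ae ss--Sibony \cite{FS92} and Jonsson \cite{Jon98}.
Astorg \cite{Ast20} treated $\PP^{N}(\mathbb{C})$ under a regularity
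hypothesis on the postcritical set. Sun and Zhao
\cite[Lemmas~2.3.1--2.3.2]{SZ26} treat every invariant subvariety of
$\PP^{N}(\mathbb{C})$. They use Hironaka's resolution and the structure of
covers of a polydisc branched along coordinate hyperplanes. According to
its introduction, \cite{Le26} has an appendix with another proof for
normal complex ambient varieties; we have not examined that appendix.

The proof in \cite{DLTW26} uses Zariski--Nagata purity and Abhyankar's
lemma to put the map in Kummer form \'etale-locally. This settles the case
of normal $X$. The general case is then reached by finding a periodic
divisor on the normalization and transferring the PCF property along
finite covers. None of these steps is needed here. We do keep two things
from that paper: the tower formula, reproved as Lemma~\ref{lem:tower}, and
the plan, also found in \cite{Ast20}, of bounding the branch loci of all
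iterates by one closed set. Theorem~\ref{thm:bounding} is essentially the
hyperplane case of \cite[Theorem~6.4]{DLTW26}. That result gives an
intrinsic exceptional set on any normal target. Our exceptional set
depends on a choice of projection, which does no harm in
Theorem~\ref{thm:A}.

Sections~\ref{sec:defs} and~\ref{sec:pcf} contain the definitions and
their formal consequences. The proof occupies
Sections~\ref{sec:prelim}--\ref{sec:main}. Section~\ref{sec:general}, on
higher codimension, is not needed for Theorem~\ref{thm:A}.

\subsection{Conventions}

The ground field $k$ is any field of characteristic zero. Varieties are
integral, separated and of finite type over $k$, and
$\widetilde{Y} \to Y$ denotes the normalization, a finite morphism. A
\emph{prime divisor} is a closed subvariety of codimension one; in
\cite{DLTW26} it is called an integral effective divisor. A derivation
$\delta$ \emph{preserves} a set $M$ if $\delta M \subseteq M$. By the
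quotient rule, a derivation that preserves a domain preserves its
localizations.

Besides the basic properties of finite morphisms, we use four textbook
facts.

\begin{itemize}
\item[(F1)] The localizations of a Noetherian normal domain at its
height-one primes are discrete valuation rings (DVRs), and the domain is
their intersection \cite[\S11]{Mat86}.
\item[(F2)] A derivation of a field of characteristic zero extends
uniquely to each finite extension field \cite[\S25]{Mat86}.
\item[(F3)] Let $\cO$ be a DVR of characteristic zero and $L$ a finite
extension of its fraction field. The integral closure of $\cO$ in $L$ is a
finite $\cO$-module. Its localizations at maximal ideals are exactly the
DVRs with fraction field $L$ that dominate $\cO$
\cite[Chapter~I, \S4]{Ser79}.
\item[(F4)] (Noether normalization.) If $U$ is an affine variety of
dimension $n$ and $B \subseteq U$ is a closed subvariety of dimension $d$,
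then some finite surjective morphism $U \to \AA^{n}$ maps $B$ onto the
coordinate subspace $V(x_{d+1}, \ldots, x_{n})$
\cite[Theorem~13.3]{Eis95}.
\end{itemize}

\subsection{AI use and provenance}

This note was written by the AI model Claude. It relies on no machine
computation and has not been formalized.

The facts about derivations used below are classical in substance.
Extending derivations to a normal cover by checking them in codimension
one goes back to Zariski's work on purity \cite{Zar58}. For the lifting of
derivations tangent to the branch divisor, see Scheja--Storch \cite{SS78}
and K\"allstr\"om \cite{Kal09}. Part~(3) of Lemma~\ref{lem:derivation} is
a variant of results of Seidenberg \cite{Sei66} and Lequain \cite{Leq73}.
None of these results is assumed. The contribution of this note is the
observation that one short lemma of this kind, combined with Noether
normalization, proves Theorem~\ref{thm:A}.

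%% -------------------------------------------------------
\section{Ramification and branch loci}
\label{sec:defs}
%% -------------------------------------------------------

A finite surjective morphism of varieties $h \colon Y \to Y'$ preserves
the dimension of closed subsets. So it sends prime divisors to prime
divisors, and every prime divisor of $Y'$ is obtained in this way. The
induced map $\widetilde{h} \colon \widetilde{Y} \to \widetilde{Y}'$ is
also finite and surjective. For a prime divisor $P$ of $\widetilde{Y}$,
let $e_{h}(P)$ be the ramification index of the extension of DVRs
$\cO_{\widetilde{Y}',\widetilde{h}(P)} \subseteq \cO_{\widetilde{Y},P}$.

\begin{definition}[{\cite[\S2]{DLTW26}}]
\label{def:branch}
The \emph{branch locus} $\branch(h)$ is the union of the images in $Y'$ of
the prime divisors $P$ of $\widetilde{Y}$ with $e_{h}(P) > 1$.
\end{definition}

The union is finite, because in characteristic zero $\widetilde{h}$ is
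unramified on a dense open set. The definition is local on the target: for
a nonempty open $U \subseteq Y'$, the branch locus of $h^{-1}(U) \to U$ is
$\branch(h) \cap U$.

\begin{lemma}[Towers]
\label{lem:tower}
For finite surjective morphisms of varieties $h \colon Y \to Y'$ and
$h' \colon Y' \to Y''$,
\[
\branch(h' \circ h) = \branch(h') \cup h'(\branch(h)) .
\]
\end{lemma}

\begin{proof}
We have $e_{h' \circ h}(P) = e_{h'}(\widetilde{h}(P))\, e_{h}(P)$, which
exceeds one exactly when one of the factors does. As $P$ varies,
$\widetilde{h}(P)$ runs through all prime divisors of $\widetilde{Y}'$.
\end{proof}

%% -------------------------------------------------------
\section{Post-critically finite morphisms}
\label{sec:pcf}
%% -------------------------------------------------------

In this section $f$ is a finite surjective self-map of a variety $X$.

\begin{definition}[{\cite[\S3]{DLTW26}}]
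\label{def:pcf}
The map $f$ is \emph{PCF} if $\bigcup_{n \geq 0} f^{n}(\branch(f))$ is a
finite union of prime divisors. The property \emph{PCF all the way down}
is defined by recursion on $\dim X$. It always holds in dimension zero. In
positive dimension it means that $f$ is PCF and that
$\restr{f^{s}}{f^{r}(A)}$ is PCF all the way down for all $A$, $r$, $s$ as
in Theorem~\ref{thm:A}.
\end{definition}

\begin{lemma}[Iterates]
\label{lem:iterates}
The map $f$ is PCF if and only if some proper closed subset of $X$
contains $\branch(f^{m})$ for every $m \geq 1$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:tower} and induction give
$\branch(f^{m}) = \bigcup_{n=0}^{m-1} f^{n}(\branch(f))$. A proper closed
subset contains only finitely many prime divisors, since each of them is
one of its irreducible components.
\end{proof}

%% -------------------------------------------------------
\section{A preliminary lemma}
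\label{sec:prelim}
%% -------------------------------------------------------

\begin{example}
\label{ex:model}
On the cover $t = \pi^{e}$ of the affine line,
\[
t\,\frac{d}{dt} = \frac{\pi}{e}\,\frac{d}{d\pi},
\qquad
\frac{d}{dt}\,\pi^{m} = \frac{m}{e}\,\pi^{m-e} .
\]
Thus $t\,d/dt$ is regular upstairs. On the other hand, applying $d/dt$
repeatedly to $\pi^{m}$ produces a pole whenever $e \nmid m$.
\end{example}

The next lemma says that the general situation is no different.

\begin{lemma}[Derivations and ramification]
\label{lem:derivation}
Let $\cO \subseteq \cO'$ be a local inclusion of DVRs containing
$\mathbb{Q}$, with the fraction field $L$ of $\cO'$ finite over that of
$\cO$. Let $t$ be a uniformizer of $\cO$, let $e$ be the ramification
index, and let $\delta$ be a derivation of $L$ that preserves $\cO$.
\begin{enumerate}
\item If $\delta t \in t\cO$, then $\delta$ preserves $\cO'$ and its
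maximal ideal.
\item If $e = 1$, then $\delta$ preserves $\cO'$.
\item If $\delta t \notin t\cO$, and $\delta$ preserves a subring
$C \subseteq \cO'$ with fraction field $L$, then $e = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer of $\cO'$ and $w$ its valuation, so that
$w(\pi) = 1$ and $w(t) = e$. By~(F3), $\cO'$ is a localization of a ring
$\cO y_{1} + \cdots + \cO y_{n}$. Hence
$\delta\cO' \subseteq \cO' + \sum_{j} \cO'\,\delta y_{j}$, and there is a
least $N \geq 0$ such that the derivation $\theta = \pi^{N}\delta$
preserves $\cO'$.

\emph{Case A: $\theta\pi \in \pi\cO'$.} Then $\theta$ preserves $\pi\cO'$
and induces a derivation of $\cO'/\pi\cO'$. Suppose that $N > 0$. The
induced derivation then vanishes on $\cO/t\cO$, and by~(F2) it vanishes on
the finite extension $\cO'/\pi\cO'$. So $\pi^{-1}\theta$ preserves $\cO'$,
contrary to the choice of $N$. Therefore $N = 0$, and $\delta$ preserves
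$\cO'$ and $\pi\cO'$. In particular
$\delta t \in \cO \cap \pi\cO' = t\cO$.

\emph{Case B: $\theta\pi$ is a unit.} For a unit $u$ of $\cO'$ and an
integer $m \neq 0$ we have
$\theta(u\pi^{m}) = \pi^{m-1}(mu\,\theta\pi + \pi\,\theta u)$, and the
second factor is a unit. Thus
\begin{equation}\label{eq:drop}
w(\delta y) = w(y) - (N+1)
\qquad\text{for all $y \in L^{\times}$ with $w(y) \neq 0$.}
\end{equation}
In particular $w(\delta t) = e - (N+1) < e$. Since $\delta t \in \cO$,
this number is a nonnegative multiple of $e$, so it is zero. Therefore
$N + 1 = e$ and $\delta t \notin t\cO$.

The hypothesis of~(1) excludes Case~B, so (1) follows from Case~A. If
$e = 1$, then $N = 0$ in both cases, which is~(2).

In~(3) we are in Case~B. Suppose that $e \nmid w(y)$ for some nonzero
$y \in C$. None of the integers $w(y) - je$ is zero, so \eqref{eq:drop}
gives $w(\delta^{j}y) = w(y) - je$ for every $j \geq 0$. This is negative
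for large $j$, although $\delta^{j}y \in C \subseteq \cO'$. Hence $e$
divides the valuation of every nonzero element of $C$. As $\pi$ is a
quotient of two such elements, $e = 1$.
\end{proof}

%% -------------------------------------------------------
\section{The bounding theorem}
\label{sec:bounding}
%% -------------------------------------------------------

Put $R = k[x_{1}, \ldots, x_{d}, z]$, and let $a \in R$ be a polynomial
not divisible by $z$. In $\AA^{d+1} = \Spec R$ consider the hyperplane
$H = V(z) = \Spec k[x]$ and the closed set $Z = V(a)$.

\begin{theorem}[Bounding theorem]
\label{thm:bounding}
Let $\psi \colon Y \to \AA^{d+1}$ be a finite surjective morphism of
varieties with $\branch(\psi) \subseteq H \cup Z$, and let $A$ be a prime
divisor of $Y$ with $\psi(A) = H$. Then the branch locus of
$\restr{\psi}{A} \colon A \to H$ lies in $H \cap Z$.
\end{theorem}

\begin{proof}
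Write $\widetilde{Y} = \Spec S$, so that $S$ is a normal domain, finite
over $R$. By~(F2), the derivations
\[
\delta_{i} = a\,\frac{\partial}{\partial x_{i}} \qquad (1 \leq i \leq d)
\]
of $R$ extend to the fraction field of $S$.

\emph{Step 1: each $\delta_{i}$ preserves $S$.} A height-one prime $\fp$
of $S$ lies over $(t)$ for an irreducible $t \in R$. We apply
Lemma~\ref{lem:derivation} to $R_{(t)} \subseteq S_{\fp}$. If $t$ divides
$a$ or $z$, then $t$ divides $\delta_{i}t$, and part~(1) applies.
Otherwise $V(t) \not\subseteq H \cup Z$, so the ramification index is one,
and part~(2) applies. Thus $\delta_{i}$ preserves every $S_{\fp}$, and
by~(F1) it preserves $S$.

\emph{Step 2: restriction to a divisor above $A$.} Choose a prime $\fq$ of
$S$ lying over the ideal of $A$. It lies over $(z)$, so it has height one.
Since $\delta_{i}z = 0$, Lemma~\ref{lem:derivation}(1) and Step~1 show
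that $\delta_{i}$ preserves $S \cap \fq S_{\fq} = \fq$. Hence $\delta_{i}$
induces a derivation of the domain $C = S/\fq$ and of its fraction field
$L$. We have finite extensions $k[x] \subseteq k[A] \subseteq C$, and on
$k[x]$ the induced derivation is $a(x,0)\,\partial/\partial x_{i}$.

\emph{Step 3: conclusion.} Let $P$ be a prime divisor of $\widetilde{A}$
whose image in $H$ is not contained in $Z$. That image is $V(p)$ for an
irreducible $p \in k[x]$ not dividing $a(x,0)$. Choose $i$ with
$\partial p/\partial x_{i} \neq 0$. This derivative has smaller degree
than $p$, so $p$ does not divide $a(x,0)\,\partial p/\partial x_{i}$.
By~(F3) there is a DVR $\cO'$ with fraction field $L$ and local inclusions
\[
k[x]_{(p)} \subseteq \cO_{\widetilde{A},P} \subseteq \cO' .
\]
It contains $C$, because $C$ is integral over $k[x]$. By
Lemma~\ref{lem:derivation}(3), applied to the derivation induced by
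$\delta_{i}$, the ramification index of $\cO'$ over $k[x]_{(p)}$ is one.
The index of $\cO_{\widetilde{A},P}$ over $k[x]_{(p)}$ divides it, and so
is also one.
\end{proof}

%% -------------------------------------------------------
\section{Preperiodic prime divisors}
\label{sec:main}
%% -------------------------------------------------------

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The prime divisor $B = f^{r}(A)$ satisfies $f^{s}(B) = B$, so
$g = \restr{f^{s}}{B}$ is a finite surjective self-map of $B$. Put
$d = \dim B$, and choose an affine open $U \subseteq X$ meeting $B$.
By~(F4) there is a finite surjective $\phi \colon U \to \AA^{d+1}$ that
maps $B \cap U$ onto $H = V(z)$.

By Lemma~\ref{lem:iterates}, a proper closed subset $W$ of $X$ contains
the branch loci of all iterates of $f$. The set
\[
T = \branch(\phi) \cup \phi(W \cap U)
\]
is closed of dimension at most $d$, so a nonzero polynomial vanishes on
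it. Write that polynomial as $z^{j}a$ with $z \nmid a$, and put
$Z = V(a)$. Then $T \subseteq H \cup Z$ and $H \not\subseteq Z$.

Now let $m \geq 1$, put $Y = (f^{sm})^{-1}(U)$, and consider the finite
surjective morphism $\psi = \phi \circ f^{sm} \colon Y \to \AA^{d+1}$.
Lemma~\ref{lem:tower} gives $\branch(\psi) \subseteq T$. The set
$B \cap Y = (g^{m})^{-1}(B \cap U)$ is a prime divisor of $Y$, and on it
$\psi$ is the composite of the finite surjective morphisms
\[
B \cap Y \xrightarrow{\ g^{m}\ } B \cap U \xrightarrow{\ \phi\ } H .
\]
By Lemma~\ref{lem:tower} and Theorem~\ref{thm:bounding},
\begin{equation}\label{eq:uniform}
\phi\bigl(\branch(g^{m}) \cap U\bigr)
\subseteq \branch\bigl(\restr{\psi}{B \cap Y}\bigr)
\subseteq H \cap Z .
\end{equation}
So $\branch(g^{m})$ is disjoint from
$(B \cap U) \smallsetminus \phi^{-1}(Z)$. This open subset of $B$ is
nonempty because $H \not\subseteq Z$, and it is independent of $m$. By
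Lemma~\ref{lem:iterates}, $g$ is PCF.
\end{proof}

\begin{corollary}
\label{cor:pcfawd}
In characteristic zero, a finite surjective self-map of a variety that is
PCF is also PCF all the way down.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:A}, each return map in Definition~\ref{def:pcf} is a
finite surjective PCF self-map of a variety of smaller dimension. Induct
on the dimension.
\end{proof}

%% -------------------------------------------------------
\section{The case of arbitrary codimension}
\label{sec:general}
%% -------------------------------------------------------

Theorem~\ref{thm:bounding} does not require $Y$ to be normal, and it
passes from one affine space to another, so it can be applied repeatedly.
This extends Theorem~\ref{thm:A} to subvarieties. We claim no priority for
the statement: complex cases appear in \cite{SZ26, Le26}, and
\cite[\S1.3]{DLTW26} announces an article on the general case.

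\begin{lemma}
\label{lem:flag}
Let $H = V(x_{d+1}, \ldots, x_{n}) \subseteq \AA^{n}$, and let
$T \subsetneq \AA^{n}$ be closed. There is a closed $T' \subsetneq H$ with
the following property. If $\psi \colon Y \to \AA^{n}$ is a finite
surjective morphism of varieties with $\branch(\psi) \subseteq T$, and $A$
is a closed subvariety of $Y$ with $\psi(A) = H$, then
$\branch(\restr{\psi}{A}) \subseteq T'$.
\end{lemma}

\begin{proof}
We induct on $n - d$. If $n = d$, then $A = Y$ and we take $T' = T$.
Otherwise put $H_{1} = V(x_{n})$, and choose a polynomial $a$ with
$x_{n} \nmid a$ and $T \subseteq H_{1} \cup V(a)$. Let $T'$ be the set
that the inductive hypothesis gives for $H \subseteq H_{1}$ and
$T_{1} = H_{1} \cap V(a)$.

Let $\psi$ and $A$ be given. As $\AA^{n}$ is normal, going down
\cite[Theorem~9.4]{Mat86} provides a prime divisor $A_{1} \supseteq A$ of
$Y$ with $\psi(A_{1}) = H_{1}$. Theorem~\ref{thm:bounding} gives
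$\branch(\restr{\psi}{A_{1}}) \subseteq T_{1}$, so the inductive
hypothesis applies to $\restr{\psi}{A_{1}}$ and $A$.
\end{proof}

\begin{theorem}
\label{thm:any-codim}
Theorem~\ref{thm:A} holds for closed subvarieties $A \subseteq X$ of any
codimension.
\end{theorem}

\begin{proof}
Define $B$, $g$, $d$, $U$ and $W$ as in Section~\ref{sec:main}, and put
$n = \dim X$. By~(F4), choose a finite surjective
$\phi \colon U \to \AA^{n}$ mapping $B \cap U$ onto
$H = V(x_{d+1}, \ldots, x_{n})$. Let $T'$ be given by Lemma~\ref{lem:flag}
for $T = \branch(\phi) \cup \phi(W \cap U)$. Using that lemma in place of
Theorem~\ref{thm:bounding}, we obtain \eqref{eq:uniform} with $T'$ in
place of $H \cap Z$. So every $\branch(g^{m})$ is disjoint from the
nonempty open set $(B \cap U) \smallsetminus \phi^{-1}(T')$, and $g$ is
PCF by Lemma~\ref{lem:iterates}.
\end{proof}

\end{document}
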